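\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Best constants between the dyadic and the continuous Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the dyadic Hilbert transform with values in a Hilbert space has $L^p$ norm $(2^{1-1/p}-1)/(2^{1/p}-1)$ for $p\ge2$. In these spaces, the inequality of Domelevo and Petermichl between the continuous and dyadic transforms therefore improves by an explicit optimal factor whenever $p\neq2$. Over all Banach spaces, we prove that their constant $1$ is optimal for every $p$. We also correct the constant in the opposite inequality.
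\end{abstract}

\section{Introduction}

Let $X\ne\{0\}$ be a Banach space, $1<p<\infty$, $1/p+1/q=1$ and $p^*=\max\{p,q\}$. Let $\cH$ be the Hilbert transform on the circle $\mathbb T$, which carries normalized measure. Let $\cD$ be the dyadic subintervals of $I_0=[0,1)$, with children $I_\pm$ and Haar functions $h_I$. The dyadic Hilbert transform is defined by
\[ \cS\one=\cS h_{I_0}=0,\qquad \cS h_{I_\pm}=\pm h_{I_\mp}. \]
Write $\|\cdot\|_{p,X}$ for the operator norm on $X$--valued $L^p$. \textsc{Domelevo} and \textsc{Petermichl} \cite{DP2} proved that
\begin{equation}\label{eq:DP}
\|\cH\|_{p,X}\le\|\cS\|_{p,X}.
\end{equation}
For every $p$, we find the best constant in this inequality, both among Hilbert spaces and among all Banach spaces. Set
\[ \sigma_p:=\frac{2^{1-1/p^*}-1}{2^{1/p^*}-1}. \]

\begin{theorem}\label{T:exact}
If $X$ is a Hilbert space, then $\|\cS\|_{p,X}=\sigma_p$. Consequently
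\[ \|\cH\|_{p,X}=c_p\|\cS\|_{p,X},\qquad c_p:=\frac{\cot(\pi/2p^*)}{\sigma_p}. \]
We have $c_p<1$ for $p\ne2$, and $c_p\to(2\log2)/\pi=0.441\ldots$ as $p^*\to\infty$.
\end{theorem}

\begin{theorem}\label{T:one}
For every $1<p<\infty$ and $\epsilon>0$ there is a finite dimensional Banach space $X$ with $\|\cS\|_{p,X}\le(1+\epsilon)\|\cH\|_{p,X}$.
\end{theorem}

\begin{theorem}\label{T:two}
Let $G$ be Catalan's constant. For every $X$ and $p$,
\[ \max\{\|\cH\|_{p,X},\sigma_p\}\le\|\cS\|_{p,X}\le\frac{\pi^2}{4G}\|\cH\|_{p,X}. \]
The best absolute constant on the right lies between $\pi/(2\log2)=2.266\ldots$ and $\pi^2/(4G)=2.693\ldots$
\end{theorem}

We do not determine this last constant.

\paragraph{Earlier work}
\textsc{Pichorides} \cite{Pic} proved that $\|\cH\|_{p,\mathbb R}=\cot(\pi/2p^*)$. The same value holds in Hilbert spaces by \cite[Theorem 2.1.9]{HNVW}. \textsc{Burkholder} \cite{Bur} found the best constant $p^*-1$ for martingale transforms. To our knowledge, the norm of $\cS$ was not known for any $p\ne2$.

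A linear bound opposite to \eqref{eq:DP} appears in \cite{DP1}. The later paper \cite[Theorem 2.2]{DP3} states it with the constant $\pi^2/(8G)=1.346\ldots$ That constant is too small, even for $X=\mathbb R$. Indeed, the elementary example below gives
\[ \|\cS\|_{4,\mathbb R}\ge1+2^{1/4}+2^{1/2}>3.60,\qquad\text{whereas}\qquad \frac{\pi^2}{8G}\cot\frac\pi8<3.26 . \]
We check in Section~\ref{S:opposite} that the method of \cite{DP1,DP3} does give this constant for the even and the odd generations separately. Their linear equivalence therefore stands, with the constant doubled.

\textsc{Lorist} and \textsc{van Neerven} \cite{LN} recently showed that $\|\cH\|_{p,X}$ is not linearly comparable to the UMD constant. For Theorem~\ref{T:one} we borrow their way of turning a matrix indexed by a tree into a Banach space. The additional task here is to control a norm up to a factor $1+\epsilon$ when $p\ne2$.

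\paragraph{Strategy and motivation}
The proof of \eqref{eq:DP} uses walks with small steps. Large steps do better. Put $\varepsilon_I=\one_{I_+}-\one_{I_-}$, $I_{k+1}=(I_k)_+$ and $J_{k+1}=(I_k)_-$. For $p\ge2$ and $r=2^{1/p}$, take
\[ f=-\sum_{k=1}^n r^k\varepsilon_{J_k},\qquad\text{so that}\qquad \cS f=\sum_{k=1}^n r^k\varepsilon_{I_k}. \]
The $J_k$ are disjoint, so $\|f\|_p=n^{1/p}$. On $J_{k+1}$, for $1\le k\le n$,
\[ \cS f=\sum_{j=1}^{k-1}r^j-r^k=\sigma_pr^{k+1}-\frac r{r-1}. \]
Hence $\|\cS f\|_p\ge\sigma_pn^{1/p}-r/(r-1)$, and
\begin{equation}\label{eq:lower}
\|\cS\|_{p,\mathbb R}\ge\sigma_p .
\end{equation}

For the upper bound we use Burkholder's method of special functions, together with an increasing weight as in \textsc{Garsia}'s arguments \cite{Gar}. The weight is a running maximum of the averages of $\cS f$. It is arranged to be the same on two siblings, so that the exchange of their coefficients costs nothing. The example above and the shape of our special function are related to the work of \textsc{Slavin} and \textsc{Vasyunin} \cite{SV} on the dyadic John--Nirenberg inequality.

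\begin{remark}
By interpolation between $X=L^2$ and $X=L^p$, Theorem~\ref{T:exact} also holds for $X=L^r$ with $r$ between $2$ and $p$.
\end{remark}

\section{Sibling subordination and special functions}\label{S:special}

\paragraph{Notations}
Let $\cD_k$ be the intervals of length $2^{-k}$. Let $\av f_I$ be the average of $f$ on $I$, and $d_If=\frac12(\av f_{I_+}-\av f_{I_-})$. For $J\ne I_0$, its parent is $\hat J$ and its sibling is $J'$. A step function means a finite Haar sum. The upper bound in Theorem~\ref{T:exact} will follow from a more general inequality.

\begin{theorem}[Sibling subordination]\label{T:sib}
Let $p>2$, and let $f,g$ be step functions with values in a Hilbert space. Assume that $\av g_{I_0}=d_{I_0}g=0$ and $|d_Jg|\le|d_{J'}f|$ for all $J\ne I_0$. Then $\|g\|_p\le\sigma_p\|f\|_p$.
\end{theorem}

\paragraph{Constants}
In this section and the next, $p>2$. Put
\[ \kappa=2^{1/p}-1,\qquad\lambda=2^{1/q}-1=\frac{1-\kappa}{1+\kappa},\qquad\gamma=\kappa\lambda^{1-p}. \]
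Thus $\sigma_p=\lambda/\kappa$ and $\kappa<\sqrt2-1<\lambda$. For a parameter $0<A\le A_0:=2/(p(p-1))$, define $B,\eta,c>0$ by
\[ B=\gamma\sigma_p^pA=\frac2p\eta^{2-p},\qquad c=\frac{p-2}p\eta^2 . \]
Note that $B\eta^p+c=\eta^2$ and $pA<2$. For $t\ge0$ set
\[ F_0(t)=\gamma At^p+2c,\qquad F_1(t)=At^p,\qquad Q(t)=A+pA(t-1)+(t-1)^2, \]
and put $\chi=Q-F_0$, $\phi=Q-F_1$.

We have $\phi(1)=\phi'(1)=0\le\phi''(1)$, and $\phi''$ decreases strictly to $-\infty$. So there is $a_0\ge1$ such that $\phi\ge0$ on $[0,a_0]$, $\phi(a_0)=0$, and $\phi$ is negative and strictly concave on $(a_0,\infty)$. If $A=A_0$, then $a_0=1$.

\begin{lemma}[Two point inequality]\label{L:two}
We have $\gamma<1$. For $y,v\ge0$,
\begin{equation}\label{eq:core}
(y+v)^p+\gamma|y-v|^p\le2y^p+2\gamma\sigma_p^pv^p,
\end{equation}
with equality when $v=\kappa y$.
\end{lemma}

\begin{lemma}[Common tangent]\label{L:tan}
For every $A\in(0,A_0]$ and $b\ge0$,
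\begin{equation}\label{eq:star}
\chi(b)+\phi(b+2\eta)\ge2\phi(b+\eta).
\end{equation}
One can choose $A\in(0,A_0]$ and $t_1\in(0,1)$ such that $\chi$ is convex and nonnegative on $[0,1]$, $\chi(t_1)=\chi'(t_1)=0$, and $t_1+2\eta\le a_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:two}]
The function $\artanh t/\log(1+t)$ is strictly increasing on $(0,1)$. Indeed, its numerator is convex, its denominator is strictly concave, and both vanish at $0$. Therefore
\[ \frac{\log(1/\kappa)}{\log(1/\lambda)}=\frac{\artanh\lambda}{\artanh\kappa}>\frac{\log(1+\lambda)}{\log(1+\kappa)}=p-1, \]
which says that $\gamma<1$.

For \eqref{eq:core}, take $y=1$ by homogeneity. With $z=1/v$, the derivative of the left side with respect to $v^p$ is
\[ (z+1)^{p-1}-\gamma\sgn(z-1)|z-1|^{p-1}. \]
This increases with $z$, because $\gamma<1$. So the left side is concave in $v^p$, while the right side is affine in $v^p$. At $v=\kappa$ both sides equal $2+2\gamma\lambda^p$, and both have $v$--derivative $2p\lambda$. The right side is thus a tangent line.
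\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:tan}]
Multiply \eqref{eq:core} by $A$ and take $y=b+\eta$, $v=\eta$. This gives
\[ F_1(b+2\eta)+F_0(b)\le2F_1(b+\eta)+2\eta^2. \]
Subtracting this from $Q(b+2\eta)+Q(b)=2Q(b+\eta)+2\eta^2$ gives \eqref{eq:star}.

We claim that
\begin{equation}\label{eq:claim}
0\le b\le1\ \text{ and }\ \chi(b)\le0\quad\Longrightarrow\quad b+2\eta\le a_0 .
\end{equation}
For such $b$, \eqref{eq:star} gives $\phi(b+2\eta)\ge2\phi(b+\eta)$. If $b+\eta>a_0$, then $\phi(b+\eta)<0$, and strict concavity yields
\[ \phi(b+2\eta)<\frac{b+2\eta-a_0}{b+\eta-a_0}\,\phi(b+\eta)\le2\phi(b+\eta), \]
a contradiction. Hence $\phi(b+\eta)\ge0$. It follows that $\phi(b+2\eta)\ge0$, which proves \eqref{eq:claim}.

Take first $A=A_0$, and suppose that $\chi(b)<0$ for some $b\in[0,1]$. Then $b+2\eta\le1$ by \eqref{eq:claim}. Since $\phi$ is nonnegative and decreasing on $[0,1]$, inequality \eqref{eq:star} gives $\chi(b)\ge0$, a contradiction. So $\min_{[0,1]}\chi\ge0$ when $A=A_0$. As $A\to0$, we have $c\to\infty$, and this minimum tends to $-\infty$. By continuity it vanishes for some $A\in(0,A_0]$.

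For this $A$, we have $F_0''\le2$ on $[0,1]$, so $\chi$ is convex there. Also $\chi'(0)=pA-2<0$ and $\chi'(1)=pA(1-\gamma)>0$. The minimum is therefore attained at an interior point $t_1$, and \eqref{eq:claim} applies to $t_1$.
\end{proof}

\paragraph{Construction of the special functions}
Fix $A$ and $t_1$ as in Lemma~\ref{L:tan}. Let $\psi=F_0$ on $[0,t_1]$ and $\psi=Q$ on $[t_1,1]$. Then $\psi$ is $C^1$, the function $\psi(t)-t^2$ is concave, and
\[ \psi'(t)\le2t,\qquad\psi(1)=A,\qquad\psi\ge\max\{F_0,F_1\}. \]
For the inequality $\psi\ge F_1$ on $[0,t_1]$, note that $F_0-F_1$ decreases and equals $\phi(t_1)\ge0$ at $t_1$. For $0\le y\le M$ and $x\ge0$, define
\[ U(y,M)=M^p\big(\psi(y/M)-c\big),\qquad
V(x,M)=\begin{cases}M^{p-2}x^2,&x\le\eta M,\\ Bx^p+cM^p,&x\ge\eta M,\end{cases} \]
with $U(0,0)=0$. The bound $\psi\ge F_0$ and Young's inequality give
\begin{equation}\label{eq:maj}
U(y,M)\ge\gamma Ay^p+cM^p,\qquad V(x,M)\le Bx^p+cM^p .
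\end{equation}
The second inequality is strict when $x<\eta M$. Differentiation shows that
\begin{itemize}
\item[(V1)] $V$ is nondecreasing in $M$, and $V-cM^p$ is nonincreasing in $M$;
\item[(V2)] $V(0,M)=0$, and the derivative of $V$ with respect to $x^2$ is $\max\{M,x/\eta\}^{p-2}$.
\end{itemize}
By (V2), $V$ is convex and superadditive in $x^2$. For vectors $x,u$ in a Hilbert space, the parallelogram law thus gives
\begin{equation}\label{eq:V}
\tfrac12V(|x+u|,M)+\tfrac12V(|x-u|,M)\ge V(|x|,M)+V(|u|,M).
\end{equation}

\section{One step estimates}

The main estimate for $U$ is the following counterpart of \eqref{eq:V}.

\begin{lemma}[One step inequality]\label{L:step}
Let $y,v$ be vectors in a Hilbert space, $M\ge|y|$, and $M'=\max\{M,|y+v|,|y-v|\}$. Then
\begin{equation}\label{eq:step}
\tfrac12U(|y+v|,M')+\tfrac12U(|y-v|,M')\le U(|y|,M)+V(|v|,M).
\end{equation}
\end{lemma}

Its proof relies on a scalar estimate.

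\begin{lemma}[Steps across the maximum]\label{L:cross}
If $0\le v\le y\le1\le y+v$, then
\begin{equation}\label{eq:cross}
F_1(y+v)+F_0(y-v)\le2\psi(y)+2V(v,1).
\end{equation}
Moreover, $\eta\le\sqrt2-1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:cross}]
For $v\ge\eta$, inequality \eqref{eq:cross} follows from \eqref{eq:core} and $\psi\ge F_1$. Let now $v<\eta$, and put $a=y+v$, $b=y-v$ and
\[ P(t)=\psi(y)+\psi'(y)(t-y)+(t-y)^2 . \]
The right side of \eqref{eq:cross} equals $P(a)+P(b)$. Since $\psi(t)-t^2$ is concave, we have $P\ge\psi\ge F_0$ on $[0,1]$ and $P\ge Q$ on $[1,\infty)$. If $a\le a_0$, then $Q(a)\ge F_1(a)$, and \eqref{eq:cross} follows.

If $a>a_0$, then $y\ge b>a-2\eta>t_1$ by Lemma~\ref{L:tan}. Thus $P=Q$, and \eqref{eq:cross} reads $\chi(b)+\phi(a)\ge0$. Since $\chi$ is nondecreasing on $[t_1,1]$ and $a-\eta\le1$, inequality \eqref{eq:star} gives
\[ \chi(b)+\phi(a)\ge\chi(a-2\eta)+\phi(a)\ge2\phi(a-\eta)\ge0 . \]

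Finally take $y=1$, $v=\kappa$ in \eqref{eq:cross}. The equality case of \eqref{eq:core} gives $B\kappa^p+c\le V(\kappa,1)$. The strict inequality in \eqref{eq:maj} then forces $\eta\le\kappa<\sqrt2-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:step}]
Let $a\ge b$ be the numbers $|y\pm v|$. We may assume $a>0$. Put $R=(a^2+b^2)/2$ and $t=|y|\le(a+b)/2$. The right side of \eqref{eq:step} is
\[ D(t,M)=U(t,M)+V\big(\sqrt{R-t^2},M\big). \]
By $\psi'(t)\le2t$ and (V2), $D$ is nonincreasing in $t$. By (V1) and (V2), the derivative of $M\mapsto D(M,M)$ on $(0,(a+b)/2)$ is at most $(pA-2)M^{p-1}<0$. We may therefore raise $t$, and if necessary $M$, until $t=(a+b)/2\le M$. This does not change $M'=\max\{M,a\}$. After scaling, it remains to treat the scalars
\[ M=1,\qquad y=\frac{a+b}2\le1,\qquad v=\frac{a-b}2 . \]

If $a\le1$, use the concavity of $\psi(t)-t^2$ and $V(v,1)\ge v^2$. If $a>1$ and $b\le t_1a$, the left side of \eqref{eq:step} is $\frac12(F_1(a)+F_0(b))-c$, so Lemma~\ref{L:cross} applies.

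Assume finally that $a>1$ and $b>t_1a$. Put $\Theta(t,M)=M^p(Q(t/M)-c)$. Then
\[ \partial_M\Theta(t,M)=(p-2)M^{p-3}s(t,M), \]
where
\[ s(t,M)=t^2-\frac{(p-1)(2-pA)}{p-2}\,tM+\frac{p(Q(0)-c)}{p-2}\,M^2 . \]
The coefficient of $M^2$ is positive, because $Q(0)\ge F_0(0)=2c$. We also have $(p-2)s(t,1)=p(Q(t)-c)-tQ'(t)$. The tangency of $Q$ to $F_0$ at $t_1$ and to $F_1$ at $1$ thus gives
\[ s(t_1,1)=\eta^2,\qquad s(1,1)=-\eta^2 . \]
By convexity, $s(t,1)\le\eta^2$ on $[t_1,1]$. Moreover $\partial_ts(1,1)=(p(p-1)A-2)/(p-2)\le0$. Expanding $s(\cdot,1)$ at $1$ therefore shows that $(1-t_1)^2\le2\eta^2$. Since $\eta\le\sqrt2-1$,
\[ \frac vy<\frac{1-t_1}{1+t_1}\le\frac{\sqrt2\eta}{2-\sqrt2\eta}\le\eta . \]
Now set
\[ E(M)=\Theta(y,M)+M^{p-2}v^2=\tfrac12\Theta(a,M)+\tfrac12\Theta(b,M). \]
Inequality \eqref{eq:step} reads $E(a)\le E(1)$. The derivative $E'(M)$ has the sign of $s(y,M)+v^2$, which is convex in $M$. At $M=y$ this quantity equals $v^2-\eta^2y^2\le0$. At $M=a$ it equals $\frac12a^2(s(1,1)+s(b/a,1))\le0$. Hence $E$ is nonincreasing on $[y,a]$, an interval which contains $1$.
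\end{proof}

\section{Auxiliary results for Banach spaces}

Here again $1<p<\infty$. For $F$ on $\mathbb T^N$, let $\Delta_kF$ be its martingale differences with respect to the variables $\theta_1,\dots,\theta_N$. Put $\mathbf HF=\sum_k\cH_{\theta_k}\Delta_kF$. The first lemma is due to \textsc{Bourgain} \cite{Bou}.

\begin{lemma}[Modulation]\label{L:mod}
We have $\|\mathbf H\|_{p,X}\le\|\cH\|_{p,X}$.
\end{lemma}

For the second lemma, let $m\ge2$ and $\mathcal W=\mathbb Z_m^N$. Write $\omega|k$ for the first $k$ letters of $\omega\in\mathcal W$, and $\vartheta_k=2\pi\omega_k/m$. Take orthonormal vectors $e_u$ indexed by all words of length less than $N$. In the Euclidean space $\mathcal E=\operatorname{span}\{e_u\}\otimes\mathbb R^2$, define
\[ \mathbf a_\omega=\sum_{k=1}^Ne_{\omega|k-1}\otimes(\sin\vartheta_k,-\cos\vartheta_k),\qquad
\mathbf b_\omega=\sum_{k=1}^Ne_{\omega|k-1}\otimes(\cos\vartheta_k,\sin\vartheta_k). \]
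These vectors have length $\sqrt N$. The matrix
\[ T_N(\omega,\omega'):=\av{\mathbf a_\omega,\mathbf b_{\omega'}}=\sum_{k=1}^N\one_{\{\omega|k-1=\omega'|k-1\}}\sin(\vartheta_k-\vartheta_k') \]
has entries bounded by $1$, since at most one summand is nonzero. For step functions $f,g$ with values in $\ell^1(\mathcal W)$, put
\[ \cQ(f,g)=\sum_{\omega,\omega'}T_N(\omega,\omega')\int(\cS f_\omega)\,g_{\omega'} . \]

\begin{lemma}[Tree estimate]\label{L:tree}
Let $\epsilon>0$ and $N=n^2$, with $n$ large enough in terms of $p$ and $\epsilon$ only. Then
\[ \cQ(f,g)\le(1+\epsilon)N\int w,\qquad w:=\frac1p\|f\|_{\ell^1}^p+\frac1q\|g\|_{\ell^1}^q . \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:mod}]
Let $F$ be a trigonometric polynomial and $D$ a large integer. The sign of $\sum_k l_kD^k$ is the sign of the last nonzero $l_k$, for every frequency $l\neq0$ of $F$. So applying $\cH$ in $t$ to $F(\theta_1+Dt,\dots,\theta_N+D^Nt)$ gives $\mathbf HF$ at the same point. Apply the bound for $\cH$, integrate in $\theta$, and conclude by density.
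\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:tree}]
We will show that the sizes of $f$ and $g$ can be frozen on most levels of the tree, where an $L^2$ estimate then applies.

\emph{Step 1. Reduction to one range of sizes.}
The operator $\cS$ is bounded on Hilbert--valued $L^r$ for all $1<r<\infty$. The factorization of $T_N$ thus gives
\[ |\cQ(f,g)|\le C_rN\|f\|_{L^r(\ell^1)}\|g\|_{L^{r'}(\ell^1)}. \]
Let $Z_i=\{2^i\le w<2^{i+1}\}$ and $W_i=2^i|Z_i|$. Fix a small $\nu=\nu(p)>0$. One of the choices $1/r=1/p\pm\nu$ yields
\[ |\cQ(f\one_{Z_i},g\one_{Z_j})|\le C_pN2^{-\nu|i-j|}(W_i+W_j). \]
There are $K$ partitions of $\mathbb Z$ into runs of $K$ consecutive integers, and at most $|i-j|$ of them separate $i$ from $j$. For some partition, the separated pairs therefore contribute at most $C_pNK^{-1}\int w$. Fix $K$ with $C_p/K\le\epsilon/2$.

We treat each run separately and rescale $(f,g)$ to $(2^{-i/p}f,2^{-i/q}g)$, where $i$ is the first integer of the run. It suffices to prove
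\begin{equation}\label{eq:goal}
\cQ(f,g)\le(n^2+Cn^{3/2})\int w
\end{equation}
when $f,g$ vanish outside a set $Z$ on which $1\le w\le2^K$. From now on $C$ depends only on $p$ and $K$. Note that $|Z|\le\int w$. The form $\cQ$ is affine in the value of $f$, and in that of $g$, on each dyadic atom. Passing to extreme points, we may assume that
\[ f(x)=a(x)\delta_{\omega(x)},\qquad g(x)=b(x)\delta_{\omega'(x)}, \]
with real $a,b$ bounded by $C$, where the $\delta_\omega$ are the unit vectors of $\ell^1(\mathcal W)$.

\emph{Step 2. Stopping intervals.}
Regard $\mathcal W$ as $\cA^n$, with alphabet $\cA=\mathbb Z_m^n$. For $u\in\cA^k$, let $E_u$ and $E'_u$ be the subsets of $Z$ where $\omega$, respectively $\omega'$, begins with $u$. Set
\[ f_u=a\one_{E_u},\qquad g_u=b\one_{E'_u},\qquad\rho_u=\frac1q\one_{E_u}+\frac1p\one_{E_u'} . \]
Then $\sum_{i\in\cA}\rho_{ui}=\rho_u$ and $\sum_{u\in\cA^k}\rho_u=\one_Z$. Moreover
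\begin{equation}\label{eq:Qsum}
\cQ(f,g)=\sum_{k=0}^{n-1}\sum_{u\in\cA^k}\sum_{i,j\in\cA}T_n(i,j)\int(\cS f_{ui})\,g_{uj}.
\end{equation}

Let $\delta=n^{-1/2}$, which we assume smaller than $1/p^*$. Let $\cJ_u$ be the maximal dyadic intervals $I$ with $\av{\rho_u}_I\ge\delta$. They cover $\{\rho_u>0\}$, and their total length is at most $\delta^{-1}\int\rho_u$. Each member of $\cJ_{ui}$ lies in a member of $\cJ_u$. On $I\in\cJ_u$ put
\[ \alpha_u=\frac{\av{f_u}_I}{\av{\rho_u}_I},\qquad\beta_u=\frac{\av{g_u}_I}{\av{\rho_u}_I}, \]
and put $\alpha_u=\beta_u=0$ elsewhere. These functions are bounded by $C$.

\emph{Step 3. Freezing the sizes.}
For $v=ui$, the function $f_v-\alpha_v\rho_v$ is bounded by $C$, is supported on $\bigcup\cJ_v$, and has mean zero on each interval of $\cJ_v$. Its image under $\cS$ is supported on these intervals and their siblings. The $L^2$ bound for $\cS$ therefore gives
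\[ \|\cS(f_v-\alpha_v\rho_v)\|_1\le C\delta^{-1}\int\rho_v . \]
Also $|\sum_jT_n(i,j)g_{uj}|\le C$. Replacing every $f_v$ by $\alpha_v\rho_v$ in \eqref{eq:Qsum} thus costs at most $Cn\delta^{-1}|Z|=Cn^{3/2}|Z|$. Since $\cS^*=-\cS$, we can then replace every $g_v$ by $\beta_v\rho_v$ at the same cost.

Next let $H_k=\sum_{u\in\cA^k}\int\alpha_u^2\rho_u\le C|Z|$. By nesting of the stopping intervals,
\[ \sum_i\int\alpha_u\alpha_{ui}\rho_{ui}=\int\alpha_uf_u=\int\alpha_u^2\rho_u . \]
Together with $\sum_i\rho_{ui}\le1$, this gives
\[ \sum_{u\in\cA^k}\Big\|\sum_i|\alpha_{ui}-\alpha_u|\rho_{ui}\Big\|_2^2\le\sum_{u,i}\int(\alpha_{ui}-\alpha_u)^2\rho_{ui}=H_{k+1}-H_k . \]
Use the factorization $T_n(i,j)=\av{\mathbf a_i,\mathbf b_j}$ by vectors of length $\sqrt n$, the $L^2$ bound for $\cS$, and Cauchy--Schwarz in $u$. Replacing $\alpha_{ui}$ by $\alpha_u$ then costs at most
\[ Cn|Z|^{1/2}\sum_{k<n}(H_{k+1}-H_k)^{1/2}\le Cn^{3/2}|Z| . \]
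The same holds for $\beta$. We are left with $\sum_{k<n}\sum_{u\in\cA^k}\int\av{\cS\Phi_u,\Psi_u}$, where
\[ \Phi_u=\alpha_u\sum_i\rho_{ui}\mathbf a_i,\qquad\Psi_u=\beta_u\sum_j\rho_{uj}\mathbf b_j . \]
These satisfy $|\Phi_u|\le\sqrt n|\alpha_u|\rho_u$ and $|\Psi_u|\le\sqrt n|\beta_u|\rho_u$.

\emph{Step 4. The main term.}
Let $\Phi_u^0,\Psi_u^0$ be obtained by averaging $\Phi_u,\Psi_u$ over $I_+$ and over $I_-$, for each $I\in\cJ_u$. The operator $\cS$ preserves $\operatorname{span}\{h_J:J\subsetneq I\}$ and its orthogonal complement. Hence
\[ \int\av{\cS\Phi_u,\Psi_u}\le\int\av{\cS\Phi^0_u,\Psi^0_u}+\sum_{I\in\cJ_u}\|\one_I\Phi_u\|_2\|\one_I\Psi_u\|_2 . \]
If $\cJ_u=\{I_0\}$, the first term on the right vanishes. Otherwise maximality gives $\av{\rho_u}_{I_\pm}\le4\delta$, so that term is at most $Cn\delta\int\rho_u$. Its sum over $k$ and $u$ is at most $Cn^{3/2}|Z|$.

For $I\in\cJ_u$, put $s=\av{\one_{E_u}}_I$ and $t=\av{\one_{E'_u}}_I$. Then $\av{\rho_u}_I=s/q+t/p\ge s^{1/q}t^{1/p}$. Using $\rho_u^2\le\rho_u$ and H\"older's inequality, we get
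\begin{align*}
\|\one_I\Phi_u\|_2\|\one_I\Psi_u\|_2
&\le n|I|\frac{|\av{f_u}_I\av{g_u}_I|}{\av{\rho_u}_I}
\le n|I|\av{|f_u|^p}_I^{1/p}\av{|g_u|^q}_I^{1/q}\\
&\le n\int_I\Big(\frac{|f_u|^p}p+\frac{|g_u|^q}q\Big).
\end{align*}
For each $k$, the sum over $u$ and $I$ is at most $n\int w$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T:sib}]
Put $M_I=\max\{|\av g_{J_\pm}|:J\supseteq I\}$, the maximum being over dyadic $J$ and both signs. For $k\ge1$ set
\[ U_k=\sum_{J\in\cD_k}|J|\,U(|\av g_J|,M_{\hat J}),\qquad V_k=\sum_{J\in\cD_k}|J|\,V(|\av f_J|,M_{\hat J}). \]
Since $M_{I_0}=0$, we have $U_1=0\le V_1$. Apply Lemma~\ref{L:step} with $y=\av g_J$, $v=d_Jg$, $M=M_{\hat J}$, so that $M'=M_J$. Then use the subordination, the fact that siblings have the same parent, and finally \eqref{eq:V} and (V1):
\begin{align*}
U_{k+1}-U_k&\le\sum_{J\in\cD_k}|J|\,V(|d_Jg|,M_{\hat J})\\
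&\le\sum_{J\in\cD_k}|J|\,V(|d_Jf|,M_{\hat J})\le V_{k+1}-V_k .
\end{align*}
Thus $U_k\le V_k$ for all $k$. Take $k$ so large that $f$ and $g$ are constant on the intervals of $\cD_k$, and apply \eqref{eq:maj}. The terms in $M_{\hat J}^p$ cancel, leaving $\gamma A\|g\|_p^p\le B\|f\|_p^p$. Since $B=\gamma A\sigma_p^p$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
For $p>2$, apply Theorem~\ref{T:sib} to $g=\cS f$ and use the density of step functions. The reverse bound is \eqref{eq:lower}. The case $p=2$ follows from orthogonality, and the case $p<2$ from $\cS^*=-\cS$.

For $p>2$, the strict convexity of $2^t-1$ and the strict concavity of the sine give
\[ \cot\frac\pi{2p}=\frac{\sin(\pi/2q)}{\sin(\pi/2p)}<\frac pq<\sigma_p . \]
Finally, $\sigma_p\sim p^*/\log2$ and $\cot(\pi/2p^*)\sim2p^*/\pi$ as $p^*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
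Take $N$ as in Lemma~\ref{L:tree}, and put $\Lambda y=\sum_\omega y_\omega\mathbf a_\omega$ for $y\in\ell^1(\mathcal W)$. Following the construction in \cite{LN}, let $X$ be $\mathcal E$ with the norm
\[ \|z\|_X=\max\Big\{\max_\omega|\av{z,\mathbf b_\omega}|,\ \min_y\big(\|y\|_{\ell^1}+|z-\Lambda y|\big)\Big\}. \]
Then $|z|\le\sqrt N\|z\|_X$ and $\|\mathbf a_\omega\|_X\le1$.

Write an $X$--valued step function as $F=\Lambda y+z$, where $y,z$ are step functions and $\|y\|_{\ell^1}+|z|\le\|F\|_X$ pointwise. We have
\[ \|\cS F\|_X\le\max_\omega|\av{\cS\Lambda y,\mathbf b_\omega}|+\sqrt N|\cS z|+|\cS F| . \]
Use Lemma~\ref{L:tree} and duality for the first term, and Theorem~\ref{T:exact} for the other two. This gives, for every $m$,
\[ \|\cS\|_{p,X}\le(1+\epsilon)N+2\sigma_p\sqrt N . \]

For $\cH$, let $\omega_k(\theta)=\lfloor m\theta_k/2\pi\rfloor$ on $\mathbb T^N$, and take $F(\theta)=\mathbf a_{\omega(\theta)}$. The summands defining $\mathbf a_\omega$ are the martingale differences of $F$. With $\vartheta(t)=\frac{2\pi}m\lfloor mt/2\pi\rfloor$, Lemma~\ref{L:mod} gives
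\[ \|\cH\|_{p,X}\ge\Big|\int_{\mathbb T^N}\av{\mathbf HF,\mathbf b_{\omega}}\Big|
=N\Big|\int_{\mathbb T}\big(\cH(\sin\vartheta)\cos\vartheta-\cH(\cos\vartheta)\sin\vartheta\big)\Big| . \]
As $m\to\infty$, the last integral tends to $-1$ by the $L^2$ continuity of $\cH$. Taking $\epsilon$ small, and then $N$ and $m$ large, makes $\|\cS\|_{p,X}/\|\cH\|_{p,X}$ as close to $1$ as we wish.
\end{proof}

\section{The opposite inequality}\label{S:opposite}

Write $\cS=\cS^0+\cS^1$. Here $\cS^j$ acts as $\cS$ on $h_{I_\pm}$ when $I\in\cD_k$ with $k\equiv j\pmod2$, and it vanishes on constants and on the other Haar functions. The following argument, using quarter circles, is that of \cite{DP1,DP3}, applied to one parity at a time.

\begin{lemma}\label{L:half}
For $j=0,1$, we have $\|\cS^j\|_{p,X}\le\frac{\pi^2}{8G}\|\cH\|_{p,X}$.
\end{lemma}

\begin{proof}
The operator $\cS^1$ acts as a copy of $\cS^0$ on each half of $I_0$, so we only treat $\cS^0$. Identify the grandchildren $(I_+)_+,(I_-)_+,(I_+)_-,(I_-)_-$ of an interval $I$ with the four quadrants of $\mathbb T$, in this order. Then
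\[ \varepsilon_{I_\pm}=\tfrac12(\sgn\sin\theta\pm\sgn\cos\theta),\qquad\varepsilon_I=\sgn\sin2\theta . \]
Let $\Pi$ denote averaging over the quadrants. The Fourier series of the square waves give
\[ \int_{\mathbb T}\cH(\sgn\cos)\,\sgn\sin=\frac8{\pi^2}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}=\frac{8G}{\pi^2}. \]
By antisymmetry of $\cH$ and the parity of the frequencies, it follows that
\[ \Pi\cH\varepsilon_{I_\pm}=\pm\frac{8G}{\pi^2}\varepsilon_{I_\mp},\qquad\Pi\cH\varepsilon_I=0 . \]
Iterating this identification turns a function $f$ that is constant on the intervals of $\cD_{2N}$ into an equidistributed function $F$ on $\mathbb T^N$. Under it, $\Pi^{\otimes N}\mathbf HF$ corresponds to $\frac{8G}{\pi^2}\cS^0f$. Since $\Pi^{\otimes N}$ is a contraction, Lemma~\ref{L:mod} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
The left inequality combines \eqref{eq:DP} with Theorem~\ref{T:exact}, applied to a line in $X$. The right inequality follows from Lemma~\ref{L:half}. For $X=\mathbb R$, Theorem~\ref{T:exact} shows that $\|\cS\|_{p,X}/\|\cH\|_{p,X}\to\pi/(2\log2)$ as $p\to\infty$, so no smaller absolute constant is possible.
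\end{proof}

\end{document}
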